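\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ch}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
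\newtheorem{defns}[thm]{Definitions}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{On the Kakutani class of a generic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ergodic transformations $T$ which are Kakutani equivalent to their
generic extension. This was known to hold when $T$ has positive entropy and when $T$ is
loosely Bernoulli. We show that in zero entropy it holds exactly when $T$ is
\emph{loosely rigid}, an $\bar f$ version of rigidity. For every other $T$ of zero
entropy, each Kakutani class is meager among the extensions of $T$, and these extensions
cannot be classified up to Kakutani equivalence by countable structures. Both cases occur
among the systems which are not loosely Bernoulli.
\end{abstract}

\keywords{Kakutani equivalence, generic extensions, dominant systems, rigidity,
loosely Bernoulli systems}
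\subjclass[2020]{37A20, 37A05, 37A35}

\maketitle
\tableofcontents

\section*{Introduction}

An ergodic system is called \emph{dominant} if its generic extension is isomorphic to it.
Austin, Glasner, Thouvenot and Weiss \cite{AGTW} proved that the dominant systems are
exactly those of positive entropy. In this note we solve the corresponding problem for
Kakutani equivalence. Here the answer is not determined by the entropy.

Throughout, $\Xb=(X,\Xcal,\mu,T)$ is an invertible ergodic system on a nonatomic standard
probability space. We write $T_A$ for the transformation induced on a set $A$ of positive
measure. Two ergodic transformations $T$ and $U$ are \emph{Kakutani equivalent} if $T_A$
is isomorphic to $U_B$ for some $A$ and $B$.

Let $I=[0,1)$ carry Lebesgue measure $\la$, and let $\Scal$ be the space of measurable maps
$S:X\to\Aut(I,\la)$. Each $S\in\Scal$ defines an extension of $T$,
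$$
T_S(x,u)=(Tx,S_xu).
$$
The weak topology of $\Aut(X\times I)$ induces on $\Scal$ the Polish topology of
convergence in measure. The word \emph{generic} refers to a comeager subset of $\Scal$.
A finite partition $P$ is regarded as a measurable function with finitely many values, and
$P^n(x)$ denotes the name $P(x)P(Tx)\cdots P(T^{n-1}x)$.

\begin{defns}\label{defs}
Order every orbit by declaring $x<T^nx$ for $n>0$.
\begin{enumerate}
\item
A \emph{matching} of $T$ is a map $\phi(x)=T^{n(x)}x$, defined on a measurable set
$\dom\phi$ and with $n(\cdot)$ measurable, which is strictly increasing on every orbit.
Its \emph{size} is $\mu(\dom\phi)$, and the integers $n(x)$ are its \emph{displacements}.
It is a \emph{forward} matching if all its displacements are positive. It
\emph{preserves} $P$ if $P(\phi x)=P(x)$ on $\dom\phi$.
\item
$\Xb$ is \emph{loosely rigid} if for every finite partition $P$ and every $\ep>0$ there is
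a forward matching of size $>1-\ep$ which preserves $P$.
\item
$\Xb$ is \emph{Kakutani dominant} if for a generic $S\in\Scal$ the transformation $T_S$ is
ergodic and Kakutani equivalent to $T$.
\end{enumerate}
\end{defns}

If in (2) one asks for a constant displacement, one obtains the usual notion of rigidity.
Our main result is the following.

\begin{thm}\label{main}
An ergodic system is Kakutani dominant if and only if it has positive entropy or is loosely
rigid. If it is not Kakutani dominant, then every Kakutani class meets $\Scal$ in a meager
set.
\end{thm}

The earlier work closest to this theorem is as follows.
\begin{enumerate}
\item[(i)]
The theory of Kakutani equivalence, based on the $\bar f$ metric, was developed by Feldman
\cite{F}, Katok \cite{Ka}, and Ornstein, Rudolph and Weiss \cite{ORW}. The loosely
Bernoulli systems of zero entropy form a single class, that of the irrational rotations.
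There are many other zero entropy classes, and Gerber and Kunde \cite{GK} showed that the
equivalence relation is not Borel.
\item[(ii)]
Glasner, Thouvenot and Weiss proved that a generic extension has the same entropy as its
base, and that it is loosely Bernoulli when the base is \cite[Theorems 4.1 and 7.1]{GTW}.
So the systems in the class of the rotations are Kakutani dominant.
\item[(iii)]
By \cite{AGTW}, so are all systems of positive entropy. In zero entropy it is shown there
that a generic extension has too many names, in the Hamming metric, to be isomorphic to its
base. Lott \cite{L} extended this to amenable groups.
\end{enumerate}
These results leave the question undecided for all the zero entropy classes but one.
Theorem \ref{main} decides it for all of them. In particular every rigid system, whatever
its class, is Kakutani equivalent to its generic extension.

The proof of (ii) rests on a criterion, in terms of names, for belonging to one particular
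class. No such criterion is available for a general class. We exhibit instead a dense
$G_\del$ property of the \emph{extension} from which an equivalence with the base can be
constructed. Our model is the use of central sequences to prove absorption theorems, by
McDuff \cite{M} for II$_1$ factors and by Jones and Schmidt \cite{JS} for orbit equivalence.
The idea of obtaining an equivalence as a limit of small rearrangements of orbits is that
of Rudolph \cite{Ru}.

Section \ref{gen} collects the facts we need about loose rigidity. Section \ref{crit}
gives a sufficient condition for an extension to be Kakutani equivalent to its base, and in
Section \ref{pos} we verify it for a generic extension of a loosely rigid system.
Section \ref{neg} treats the remaining systems and completes the proof of
Theorem \ref{main}. In Section \ref{ex} we construct a zero entropy system which is not
loosely rigid, and a loosely rigid one whose Kakutani class contains no rigid system.

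\section{Some general results concerning loosely rigid systems}\label{gen}

Matchings make sense for any aperiodic transformation. A matching is injective and is
piecewise a power of $T$, so it preserves measure. Hence the composition of matchings of
sizes $1-\ep$ and $1-\ep'$ is a matching of size at least $1-\ep-\ep'$. We will use the
standard fact that for every integer $H\ge1$ there is a set of positive measure all of
whose return times lie in $[H,2H]$.

\begin{claim}\label{inv}
Loose rigidity is invariant under Kakutani equivalence. In particular all rigid systems,
and all loosely Bernoulli systems of zero entropy, are loosely rigid.
\end{claim}

\begin{proof}
It is enough to compare $T$ with $T_A$. A forward matching of $T$ which preserves a
partition refining $\{A,X\setminus A\}$ restricts to a forward matching of $T_A$. So $T_A$
is loosely rigid when $T$ is.

Conversely, let $P$ be a finite partition of $X$. For $x\in A$ let $w(x)$ be the $P$-name
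of $x$ up to, and not including, its first return to $A$. By Kac's formula
$\int_A|w|\,d\mu=1$. Choose $N$ with $\int_{\{|w|>N\}}|w|\,d\mu<\ep/2$. Let $\phi$ be a
forward matching of $T_A$, defined off a set of $\mu$-measure $<\ep/2N$, which preserves
the finite partition of $A$ recording $w(x)$ when $|w(x)|\le N$. For $x\in\dom\phi$ with
$|w(x)|\le N$, send $T^ix$ to $T^i\phi x$ for $0\le i<|w(x)|$. This is a forward matching
of $T$ of size $>1-\ep$ which preserves $P$.
\end{proof}

\begin{claim}\label{unif}
Suppose $T$ is Kakutani equivalent to a rigid transformation. Then for every $P$ and $\ep$
there are arbitrarily large $d$ for which $T$ has a matching of size $>1-\ep$ which
preserves $P$ and has all its displacements in $[d,2d]$.
\end{claim}

\begin{proof}
Consider the stronger property in which $[d,2d]$ is replaced by $[(1-\ep)d,(1+\ep)d]$.
Rigid transformations have it. By the ergodic theorem and Egorov's theorem, the number of
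visits to $A$ among $Tx,\dots,T^nx$ is $(\mu(A)+o(1))n$, uniformly off a set of arbitrarily
small measure. After such a set is discarded, the two constructions in the previous proof
multiply large displacements by $\mu(A)+o(1)$ and by $\mu(A)^{-1}+o(1)$ respectively.
So the stronger property passes from $T$ to $T_A$ and back.
\end{proof}

A \emph{pairing} of two words $a,b$ is a family of pairs of positions $(i,j)$, strictly
increasing in both coordinates, such that $a_i=b_j$. For words of length $n$ the metric
$\bar f$ is given by $\bar f(a,b)=1-s/n$, where $s$ is the largest cardinality of a
pairing. Let $F(a)$ be the largest cardinality of a pairing of $a$ with itself in which
$i<j$ for every pair.

\begin{claim}\label{flip}
A pairing of $a$ with itself has at most $F(a)$ pairs $(i,j)$ with $i\ne j$.
\end{claim}

\begin{proof}
Let $(i,j)$ and $(i',j')$ be pairs with $i<j$ and $i'>j'$. If $i<i'$ then $i<j<j'<i'$.
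If $i'<i$ then $j'<i'<i<j$. Therefore, on deleting the diagonal pairs and reversing the
pairs of the second kind, we again get a pairing.
\end{proof}

\begin{claim}\label{kappa}
For every finite partition $P$, the ratio $F(P^n(x))/n$ converges a.e.\ to a constant
$\kappa(P)$. If $\Xb$ is not loosely rigid then $\kappa(P)<1$ for some $P$.
\end{claim}

\begin{proof}
Since $F(ab)\ge F(a)+F(b)$, the convergence follows from Kingman's theorem. Suppose that
$\kappa(P)=1$. For large $n$ we have $\int F(P^n(x))\,d\mu>(1-\ep)n$. Take a Rokhlin tower
of height $n$ and measure $>1-\ep$ whose base is independent of $P^n$. Over each point $x$
of the base use a pairing which realizes $F(P^n(x))$. This defines a forward matching of
size $>(1-\ep)^2$ which preserves $P$.
\end{proof}

The next proposition is the form in which loose rigidity will be used.

\begin{prop}\label{theta}
Let $\Xb$ be loosely rigid. Given a finite partition $P$, an integer $m\geq 2$ and
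$\del>0$, there are a matching $\phi$ of size $>1-\del$ which preserves $P$, and a
measurable function $\theta:X\to\Z_m$, such that
\begin{enumerate}
\item $\theta(\phi x)=\theta(x)+1$ for all $x\in\dom\phi$,
\item $\mu\{x:\theta(Tx)\ne\theta(x)\}<\del$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $H>3/\del$ and a set with return times in $[H,2H]$. Refine $P$ so that it records the
time elapsed since the last visit to this set. Take a forward matching $\phi$ of size
$>1-\del/2$ which preserves the refined partition. All its displacements are at least $H$.

Choose a Rokhlin tower of height $n>3/\del$ and measure $>1-\del/3$. By a \emph{column} we
mean the orbit segment of length $n$ starting at a point of the base. Restrict $\phi$ to
those $x$ for which $x$ and $\phi x$ lie in the same column. If the tower is high enough
and its measure is close enough to $1$, the size of $\phi$ is still $>1-\del$.

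Identify a column with $\{0,\dots,n-1\}$ and put $t_0=0$. Given $t_i$, let $s_i$ be the
least element of $\dom\phi$ in $[t_i,n)$, and put $t_{i+1}=\phi(s_i)$. If there is no such
element, put $t_{i+1}=n$ and stop. Define $\theta=i \bmod m$ on $[t_i,t_{i+1})$, and
$\theta=0$ off the tower.

Let $s\in\dom\phi\cap[t_i,t_{i+1})$. Since $s\ge s_i$ we have $\phi(s)\ge t_{i+1}$. Also
$\phi(s)<t_{i+2}$, because either $s<s_{i+1}$ or $t_{i+2}=n$. This proves (1). All the
intervals $[t_i,t_{i+1})$ except the last have length at least $H$. So the set in (2) has
measure at most $1/H+1/n+\del/3<\del$.
\end{proof}

\section{An absorbed extension is Kakutani equivalent to its base}\label{crit}

Let $\pi:\Yb\to\Xb$ be a factor map, where $\Yb=(Y,\Ycal,\nu,U)$ is not assumed to be
ergodic.

\begin{defn}
Let $P$ and $Q$ be finite partitions of $X$ and $Y$ respectively, and let $\ep>0$. The
triple $(P,Q,\ep)$ is \emph{absorbed} if there are a matching $\psi$ of $U$ of size
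$>1-\ep$ and a finite partition $Q'$ of $X$ such that, for all $y\in\dom\psi$,
\begin{equation}\label{abs}
P(\pi\psi y)=P(\pi y)\qquad\text{and}\qquad Q'(\pi\psi y)=Q(y).
\end{equation}
The extension is \emph{absorbed} if every triple is.
\end{defn}

Thus $\psi$ carries $Q$ into the factor while leaving $P$ in place.

\begin{thm}\label{criterion}
If $\pi:\Yb\to\Xb$ is absorbed, then $U$ is ergodic and Kakutani equivalent to $T$.
\end{thm}

\begin{proof}
Let $Q$ be the indicator of a $U$-invariant set. Then $Q(\psi y)=Q(y)$, so by (\ref{abs})
we have $Q=Q'\circ\pi$ on the range of $\psi$, a set of measure $>1-\ep$. As $\ep$ is
arbitrary, $Q$ is measurable with respect to the factor, and hence constant. So $U$ is
ergodic.

We may assume that $X$ is a compact metric space and $T$ is a homeomorphism. Fix finite
partitions $Q_1,Q_2,\dots$ of $Y$ which together separate points. We define matchings
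$\Psi_k$ of $U$, starting with the identity $\Psi_0$. At step $k\geq 1$ choose a finite
partition $P_k$ of $X$, with atoms of diameter $<1/k$, which refines $P_j$ and $Q_j'$ for
all $j<k$. Extend $Q_k\circ\Psi_{k-1}^{-1}$ to $Y$ by a constant. Let $\psi_k$ and $Q'_k$
absorb the triple
$$
(P_k,\ Q_k\circ\Psi_{k-1}^{-1},\ 2^{-k-2}),
$$
and put $\Psi_k=\psi_k\circ\Psi_{k-1}$.

The set $A=\bigcap_k\dom\Psi_k$ has measure at least $3/4$. On $A$ let
$\pi_k=\pi\circ\Psi_k$. By (\ref{abs}), the points $\pi_ly$ with $l\ge k$ all lie in one
atom of $P_{k+1}$, and $Q'_k(\pi_ky)=Q_k(y)$. Hence $\pi_k$ converges uniformly to a map
$\sig:A\to X$, and
\begin{equation}\label{recover}
Q_k=Q_k'\circ\pi_l\quad\text{on $A$, for all $l\ge k$.}
\end{equation}

Write $\nu_A$ for the restriction of $\nu$ to $A$. We have $(\pi_l)_*\nu_A\le\mu$ for every
$l$, and so $\sig_*\nu_A\le\mu$. Approximating in $L_1(\mu)$ by continuous functions, we
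deduce that $g\circ\pi_l\to g\circ\sig$ in $L_1(\nu_A)$ for every bounded measurable $g$.
Now (\ref{recover}) gives $Q_k=Q'_k\circ\sig$ a.e., for every $k$. Thus $\sig$ is injective
off a null set.

Next we follow the orbits. For $y\in A$ define $m_k(y)\ge1$ by
$$
\Psi_k(U_Ay)=U^{m_k(y)}\Psi_ky.
$$
Since $\Psi_k$ is increasing, $m_k(y)$ is the return time of $\Psi_ky$ to $\Psi_k(A)$.
By Kac's formula $\int_Am_k\,d\nu=1$. By Fatou's lemma $m=\liminf_k m_k$ satisfies
$\int_Am\,d\nu\le1$. For a.e.\ $y$ we may let $k\to\infty$ in the identity
$\pi_k(U_Ay)=T^{m_k(y)}\pi_ky$ along a subsequence on which $m_k(y)=m(y)$. This gives
\begin{equation}\label{orbit}
\sig(U_Ay)=T^{m(y)}\sig y.
\end{equation}

Remove from $A$ a $U_A$-invariant null set so that $\sig$ is injective, (\ref{orbit}) holds
everywhere, and the density of $\sig_*\nu_A$ is positive on $B=\sig(A)$. Let
$R=\sig U_A\sig^{-1}$. This is a bijection of $B$ which is piecewise a positive power of
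$T$, so it preserves the restriction $\mu_B$. It also preserves the equivalent measure
$\sig_*\nu_A$, for which it is ergodic. The two measures are therefore proportional.

It remains to see that $R=T_B$. Identify a $T$-orbit with $\Z$. By (\ref{orbit}) and the
ergodic theorem, almost every $R$-orbit has density
$$
\frac{\nu(A)}{\int_Am\,d\nu}\ge\frac34
$$
in the $T$-orbit containing it. Two disjoint sets cannot both have such a density. So almost
every $T$-orbit meets $B$ in a single $R$-orbit, which $R$ traverses in increasing order.
Hence $R=T_B$, and $\sig$ is an isomorphism from $U_A$ to $T_B$.
\end{proof}

\section{A generic extension of a loosely rigid system is absorbed}\label{pos}

Let $G$ denote the space $\Scal$ regarded as a Polish group under pointwise composition.
It acts continuously on $\Scal$ by
$$
(h\cdot S)_x=h_{Tx}S_xh_x^{-1},
$$
and the map $\hat h(x,u)=(x,h_xu)$ conjugates $T_S$ to $T_{h\cdot S}$. Write $\ch$ for the
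trivial cocycle. Its orbit is dense. Indeed, given $S$ and a Rokhlin tower, put
$h_{T^ix}=S_{T^{i-1}x}\cdots S_x$ over each point $x$ of the base. Then $h\cdot\ch=S$ on
all the levels but the top one.

For $m=2^r$ we use the dyadic partition $D(x,u)=D(u)=\lfloor mu\rfloor\in\Z_m$.

\begin{thm}\label{thm-pos}
If $\Xb$ is loosely rigid, then the set of $S\in\Scal$ for which $T_S$ is an absorbed
extension of $T$ is a dense $G_\del$. Consequently $\Xb$ is Kakutani dominant.
\end{thm}

\begin{proof}
Let $O(P,Q,\ep)$ be the set of $S$ such that the triple $(P,Q,\ep)$ is absorbed for $T_S$.
If $P$ and $Q$ are changed on sets of measure $\del$, then (\ref{abs}) still holds after a
set of measure at most $3\del$ is removed from $\dom\psi$. So the set in the theorem is the
intersection of the sets $O(P,Q,\ep)$ over a countable dense family of triples. We show
that each of them is open and dense.

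\emph{Openness.} Let $S\in O(P,Q,\ep)$, with matching $\psi(y)=T_S^{n(y)}y$. We may shrink
its domain so that $|n|\le N$, keeping its size $>1-\ep$. Set $n=\infty$ off the domain.
For $S'\in\Scal$ define $\psi'(y)=T_{S'}^{n(y)}y$ on the set
$$
\{y\in\dom\psi:\ n(T_{S'}^jy)=n(T_S^jy)\ \text{ for }1\le j\le2N\}.
$$
This set has measure $>1-\ep$ when $S'$ is close to $S$. Suppose it contains $y$ and
$y'=T_{S'}^jy$, with $j\ge1$. Then $j+n(y')>n(y)$. For $j\le2N$ this holds because $\psi$ is
increasing, and for $j>2N$ it is obvious. So $\psi'$ is a matching of $T_{S'}$. Finally
$\pi\psi'y=T^{n(y)}\pi y=\pi\psi y$, so $\psi'$ satisfies (\ref{abs}).

\emph{Density.} We first show that $\ch$ is in the closure of every $O(P,Q,\ep)$. Choose a
finite partition $P'$ refining $P$, an integer $m=2^r$ and a function $q$ such that
$$
Q(x,u)=q(P'(x),D(u))
$$
on a set $E$ of measure $>1-\ep/2$. Let $0<\del<\ep/2m$, and apply
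Proposition \ref{theta} to $P'$, $m$ and $\del$. Define
$$
S_xu=u+\frac{\theta(Tx)-\theta(x)}{m}\pmod 1.
$$
Then $S_x$ is the identity off a set of measure $<\del$. The function
$$
J(x,u)=D(u)-\theta(x)\bmod m,
$$
which we take with values in $\{0,\dots,m-1\}$, is $T_S$-invariant.

Write $\phi^jx=T^{n_j(x)}x$. For $(x,u)\in E$ with $x\in\dom\phi^m$ put
$$
\psi(x,u)=T_S^{\,n_J(x)}(x,u),\qquad J=J(x,u).
$$
On every $T_S$-orbit $J$ is constant and $\psi$ lies over the matching $\phi^J$. So $\psi$
is a matching, and its size exceeds $1-m\del-\ep/2>1-\ep$. We have
$\pi\psi(x,u)=\phi^Jx$, and
$$
P'(\phi^Jx)=P'(x),\qquad \theta(\phi^Jx)=\theta(x)+J=D(u).
$$
Thus (\ref{abs}) holds with $Q'=q(P',\theta)$, and $S\in O(P,Q,\ep)$. As $\del\to0$ these
cocycles tend to $\ch$.

Since $\pi\circ\hat h=\pi$, we have $h\cdot O(P,Q\circ\hat h,\ep)=O(P,Q,\ep)$ for every
$h\in G$. So the closure of $O(P,Q,\ep)$ contains the dense set $G\cdot\ch$.

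The last assertion now follows from Theorem \ref{criterion}.
\end{proof}

By Claim \ref{inv}, this contains the zero entropy case of \cite[Theorem 7.1]{GTW}.

\section{Over the remaining systems every Kakutani class is meager}\label{neg}

We say that $U$ is a \emph{Kakutani factor} of $R$ if both are ergodic and some $U_A$ is a
factor of some $R_B$.

\begin{thm}\label{thm-neg}
Suppose that $\Xb$ is not loosely rigid, and let $\Zb=(Z,\Zcal,\rho,R)$ be an ergodic system
of zero entropy. Then for a generic $S\in\Scal$, the transformation $T_S$ is not a Kakutani
factor of $R$.
\end{thm}

We need two lemmas. The first says that, at suitable times, two points in the same fiber of
a generic extension are very unlikely to have names which are close in the Hamming metric.
It is a variant of the zero entropy argument of \cite{AGTW}, and it holds over every base.

Fix $m=2^r$ and $c>1/m$. Let $p_n(S)$ be the $\mu\times\la\times\la$ measure of the set of
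triples $(x,u,u')$ such that
$$
\#\{0\le i<n:\ D(T_S^i(x,u))=D(T_S^i(x,u'))\}\ge cn.
$$
A \emph{dyadic permutation of rank $s$} is an element of $\Aut(I,\la)$ which permutes the
dyadic intervals of length $2^{-s}$ by translations. Dyadic permutations are dense in
$\Aut(I,\la)$ \cite{Ha}. Hence the elements of $\Scal$ whose values are dyadic permutations
of a common rank are dense in $\Scal$.

\begin{lem}\label{many}
If $a_n=o(n)$, then for a generic $S$ we have $p_n(S)<e^{-a_n}$ for infinitely many $n$.
\end{lem}

\begin{proof}
Each $p_n$ is continuous on $\Scal$, so the set in question is a $G_\del$. It suffices to
show that $p_n(S)$ decays exponentially for a dense set of $S$.

Let $S^0$ take its values in the dyadic permutations of rank $s\ge r$. Identify $(I,\la)$
with $\{0,\dots,2^s-1\}^{\Z}$, carrying the uniform product measure, in such a way that the
coordinate $u_0$ specifies the dyadic interval containing $u$ and the other coordinates
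specify the position of $u$ inside it. Then each $S^0_x$ acts on $u_0$ alone. Let $\beta$ be
the left shift, and let $B\subset X$ have return times in $[H,2H]$. Put $S_x=\beta S^0_x$
for $x\in B$, and $S_x=S^0_x$ elsewhere. For large $H$ the cocycle $S$ is close to $S^0$.

Fix $x$. The visits to $B$ cut $\{0,\dots,n-1\}$ into intervals of lengths
$\ell_0,\ell_1,\ldots\le2H$. At each time in the $j$-th interval, the zeroth coordinate of
the fiber point is a permutation, not depending on $u$, of the original coordinate $u_j$.
So the numbers of agreements in the different intervals are independent functions of
$(u,u')$, with values in $[0,\ell_j]$ and means $\ell_j/m$. Since $\sum\ell_j^2\le2Hn$,
Hoeffding's inequality gives
$$
p_n(S)\le\exp\big(-(c-1/m)^2n/H\big).\qedhere
$$
\end{proof}

The second lemma is a form of the invariance of $\bar f$ growth rates, which goes back to
Katok \cite{Ka} and Ratner \cite{Ra}.

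\begin{lem}\label{few}
For every ergodic $\Zb$ of zero entropy there is a sequence $a_n=o(n)$ with the following
property. Let $(Y,\Ycal,\nu,U)$ be a Kakutani factor of $\Zb$, let $Q$ be a finite
partition of $Y$, and let $\eta>0$. Then there is $\al>0$ such that, for all large $n$, some
set of measure at least $\al$ can be divided into at most $e^{a_n}/n$ measurable pieces, with
$\bar f(Q^n(y),Q^n(y'))<\eta$ whenever $y$ and $y'$ are in the same piece.
\end{lem}

\begin{proof}
Let $V_1,V_2,\dots$ be a refining sequence of finite partitions which generates $\Zcal$.
By the Shannon--McMillan theorem, for all positive integers $j,C$ there is a sequence
$b_n(j,C)=o(n)$ such that at most $e^{b_n(j,C)}$ atoms of $V_j^{Cn}$ cover a set whose
measure tends to $1$. By diagonalization choose $a_n=o(n)$ such that, for each $j$ and $C$,
we have $a_n\ge b_n(j,C)+\log n$ for all large $n$.

Let $\tau:B\to A$ be a factor map from $R_B$ to $U_A$. For $z\in B$ let $w(z)$ be the
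$Q$-name of $\tau z$ up to, and not including, its first return to $A$. For $z\notin B$ let
$w(z)$ be the empty word. Then $\ell=\int|w|\,d\rho$ is positive and finite, and for
$z\in B$ the forward $Q$-name of $\tau z$ is the concatenation
$w(z)w(Rz)w(R^2z)\cdots$.

Fix an integer $C>2/\ell$, and let $\del=\min(\ell/2,\eta/2C)$. Replace the very long
values of $w$ by the empty word, and then approximate. We get an index $j$ and a
$V_j$-measurable function $w'$, whose values are words, such that
$$
\int_{\{w\ne w'\}}(|w|+|w'|)\,d\rho<\del.
$$
By the ergodic theorem, for a.e.\ $z$ and all large $n$ the words
$$
w(z)\cdots w(R^{Cn-1}z)\qquad\text{and}\qquad w'(z)\cdots w'(R^{Cn-1}z)
$$
both have length at least $n$, and they become equal after fewer than $\del Cn$ letters in
all are deleted. So their prefixes of length $n$ are at $\bar f$ distance
$<\del C\le\eta/2$. The second prefix depends only on $V_j^{Cn}(z)$.

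It follows that, for large $n$, the names $Q^n(y)$ of a set of points of measure at least
$\nu(A)/2$ are covered by at most $e^{b_n(j,C)}$ open $\bar f$ balls of radius $\eta/2$.
These balls give the pieces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-neg}]
By Claim \ref{kappa} there are $P$ and $c>0$ such that the sets
$$
X_n=\{x:F(P^n(x))<(1-2c)n\}
$$
satisfy $\mu(X_n)\to1$. Choose $m=2^r>1/c$, and let $Q(x,u)=(P(x),D(u))$. Take $a_n$ from
Lemma \ref{few}. Suppose that $T_S$ is a Kakutani factor of $R$. Apply that lemma with
$\eta=c$, and let $E_1,\dots,E_N$ be the pieces, where $N\le e^{a_n}/n$.

Let $x\in X_n$, and let $(x,u)$ and $(x,u')$ lie in the same piece. Their $Q$-names have a
pairing with more than $(1-c)n$ pairs. This is in particular a pairing of $P^n(x)$ with
itself. By Claim \ref{flip}, more than $cn$ of its pairs are diagonal. At these times the
$D$-names of the two points agree.

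Let $e_i(x)$ be the measure of the section of $E_i$ over $x$. Using the Cauchy--Schwarz
inequality twice, we get for all large $n$
$$
p_n(S)\ \ge\ \int_{X_n}\sum_{i=1}^Ne_i^2\,d\mu\ \ge\
\frac1N\Big(\int_{X_n}\sum_{i=1}^Ne_i\,d\mu\Big)^2\ \ge\
\frac{\al^2}{4}\,n\,e^{-a_n}\ >\ e^{-a_n}.
$$
By Lemma \ref{many}, the set of $S$ for which this happens is meager.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A system of positive entropy is isomorphic to its generic extension \cite{AGTW}. A loosely
rigid system is Kakutani dominant by Theorem \ref{thm-pos}.

Suppose that $\Xb$ has zero entropy and is not loosely rigid. By Abramov's formula, having
zero entropy is a Kakutani invariant. A generic extension of $\Xb$ has zero entropy
\cite[Theorem 4.1]{GTW}, so every class of positive entropy is meager in $\Scal$. Every class
of zero entropy is meager by Theorem \ref{thm-neg}. This applies in particular to the class
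of $\Xb$ itself.
\end{proof}

As in the work of Foreman and Weiss \cite{FW} on isomorphism, meagerness of the classes
leads to a nonclassification statement.

\begin{cor}
If $\Xb$ is not Kakutani dominant, then there is no Borel assignment of countable structures
to the ergodic extensions $T_S$, $S\in\Scal$, under which two extensions are Kakutani
equivalent exactly when their structures are isomorphic.
\end{cor}

\begin{proof}
Let a Polish group act continuously on a Polish space. For neighborhoods $\Ucal$ of a point
and $\Vcal$ of the identity, the \emph{local orbit} of the point is the set which can be
reached from it by applying finitely many elements of $\Vcal$ without leaving $\Ucal$.
We use Hjorth's theorem in the following form (see \cite{Hj} and \cite{Ke}). Suppose that
all orbits are meager, and that some point has a dense orbit and somewhere dense local
orbits. Then a Borel assignment of countable structures which sends each orbit into an
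isomorphism class sends some comeager set into a single isomorphism class.

Consider the action of $G$ on $\Scal$. A generic extension is ergodic \cite{GW}, so by
Theorem \ref{main} all orbits are meager. We check the second condition at the point $\ch$,
whose orbit is dense. Put $\|S\|=\iint|S_xu-u|\,d\la\,d\mu$. The sets
$\Ucal=\{S:\|S\|<\ep\}$ form a base of open neighborhoods of $\ch$. The cocycles $h\cdot\ch$,
where $h$ takes values in the dyadic permutations of some rank $s$, are dense in $\Scal$.

For such an $h$ and $t\in[0,1]$, let $h^t_x$ agree with $h_x$ on the initial part, of
relative length $t$, of each dyadic interval of length $2^{-s}$, and be the identity
elsewhere. Then $t\mapsto h^t$ is a continuous path in $G$ from the identity to $h$, and
$\|h^t\cdot\ch\|=t\|h\cdot\ch\|$. So for every $\Vcal$ the local orbit of $\ch$ is dense in
$\Ucal$.

An assignment as in the statement, extended by a constant to the nonergodic extensions,
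would therefore produce a comeager Kakutani class. This contradicts Theorem \ref{main}.
\end{proof}

The proof of Theorem \ref{thm-pos} also applies to cocycles with values in $\Z_2$, with
$m=2$. Lemma \ref{many} has no counterpart for such cocycles.

\begin{prob}
Is there a zero entropy system which is not loosely rigid, but is Kakutani equivalent to its
generic two point extension?
\end{prob}

\section{Both alternatives occur in zero entropy}\label{ex}

\begin{thm}\label{thm-ex}
\begin{enumerate}
\item There is an ergodic system of zero entropy which is not loosely rigid.
\item There is a loosely rigid system of zero entropy which is not Kakutani equivalent to
any rigid system. In particular it is not loosely Bernoulli.
\end{enumerate}
\end{thm}

By (2), loose rigidity cannot be replaced in Theorem \ref{main} by equivalence to a rigid
system. Both examples come from one block construction, with an inductive estimate of the
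kind introduced by Feldman \cite{F}. A more delicate construction of a system with few
self-equivalences was given by Fieldsteel and Rudolph \cite{FR}.

Let $q_k=2^{10\cdot2^k}$, and let $\F_k$ be the field with $q_k$ elements. For each $k\ge0$
fix a \emph{pattern} $t_1\cdots t_{N_k}$. This is a word over $\F_k$ in which every symbol
has frequency at most $\ep_k$, where $\sum_k\ep_k\le1/100$. Note that $N_k\ge1/\ep_k\ge100$.

We define \emph{$k$-words} $w_k(\xi)$ of length $n_k$, with indices $\xi\in\F_k^2$. The
$0$-words are $q_0^2$ distinct letters. There are $q_k^4=q_{k+1}^2$ polynomials $p$ of
degree at most $3$ over $\F_k$. We identify them with the elements of $\F_{k+1}^2$ and put
$$
w_{k+1}(p)=w_k(t_1,p(t_1))\,w_k(t_2,p(t_2))\cdots w_k(t_{N_k},p(t_{N_k})).
$$
So $n_{k+1}=N_kn_k$. Each $k$-word is divided into indexed \emph{$j$-blocks} for every
$j\le k$.

A point of $X$ consists of divisions of $\Z$ into indexed $k$-blocks, one for each $k\geq0$,
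such that every $(k+1)$-block is divided as above. This is a nonempty compact space. Let $T$
be the shift, and let $\mu$ be any ergodic invariant measure. It is nonatomic, since
$n_k\to\infty$. Let $P_k$ record the index of the $k$-block containing $0$ and the position
of $0$ in it. The partitions $P_k$ increase and generate, and
$h(T,P_k)\le(\log q_k^2)/n_k\to0$. So the system has zero entropy.

Let $i$ and $i'$ be positions, carrying the same letter, in $k$-words $w$ and $w'$. We call
the pair $(i,i')$ \emph{stray} in either of the following cases:
\begin{enumerate}
\item[(a)] $w$ and $w'$ have different indices;
\item[(b)] they have the same index, $i\ne i'$, and for the largest $j$ such that $i$ and
$i'$ lie in different $j$-blocks, these two blocks have different indices.
\end{enumerate}

\begin{lem}\label{stray}
A pairing of two $k$-words contains at most $n_k/4$ stray pairs.
\end{lem}

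\begin{proof}
Put $\al_0=b_0=0$, and
$$
\al_{k+1}=\al_k+b_k/n_k,\qquad b_{k+1}=7\ep_kn_{k+1}.
$$
Then $\al_k\le7/100$ and $b_k\le7n_k/100$. We prove by induction that a pairing of two
$k$-words which consists of stray pairs in $J\times J'$, where $J$ and $J'$ are intervals,
has at most $\al_k(|J|+|J'|)+b_k$ elements. The lemma follows from this.

For $k=0$ there are no stray pairs. For two $(k+1)$-words, group the pairs according to the
two $k$-blocks containing their coordinates. By monotonicity the groups span disjoint
subintervals of $J$, and likewise of $J'$. Their number is at most $(|J|+|J'|)/n_k+4$.

If the two words have the same index, then every group consists of stray pairs for the
corresponding $k$-words. If they have different indices $p$ and $p'$, the same is true
except for groups whose two blocks share an index $(t,p(t))=(t,p'(t))$. This happens for at
most three values of $t$, so the exceptional groups contain at most $3\ep_kn_{k+1}$ pairs.
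In both cases the total number of pairs is at most
$$
(\al_k+b_k/n_k)(|J|+|J'|)+4b_k+3\ep_kn_{k+1}.
$$
Since $b_k\le n_k\le\ep_kn_{k+1}$, the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
A forward matching $\phi$ which preserves $P_0$ induces a pairing of each $K$-block with
itself. The measure of the set of $x\in\dom\phi$ for which $x$ and $\phi x$ fall in different
$K$-blocks tends to $0$ as $K\to\infty$. Hence, if these pairings have at most $\gamma n_K$
pairs for all large $K$, then $\phi$ has size at most $\gamma$.

(1)\ Let the $k$-th pattern list every element of $\F_k$ once, so that $\ep_k=1/q_k$.
The $k$-blocks in a $(k+1)$-block then have distinct indices. So in a pairing of a word with
itself every pair off the diagonal is stray. By Lemma \ref{stray}, a forward matching which
preserves $P_0$ has size at most $1/4$.

(2)\ For the $k$-th pattern put $r=k+2$ and $g_j=(8r)^j$, $1\le j\le r$. A \emph{run of type
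$j$} consists of $r$ consecutive copies of a word made of $g_j$ distinct symbols. Let the
pattern be a concatenation of runs, $g_r/g_j$ of each type $j$, in which different runs have
no symbol in common. This requires $rg_r\le q_k$ symbols, each of which has frequency
$\ep_k=1/(rg_r)$, and $\sum\ep_k<1/100$. The runs of each type occupy the proportion $1/r$ of
the pattern.

In every run of $k$-blocks, move each of the first $r-1$ copies onto the next one. This is a
forward matching of size $1-1/r$ which preserves $P_k$. Since the $P_k$ increase and
generate, the system is loosely rigid.

Now consider a pair $i<i'$, in a pairing of a word with itself, which is not stray. For some
$k$ its coordinates lie in two different $k$-blocks with the same index, inside one
$(k+1)$-block. These two blocks belong to the same run, of type $j$ say. Therefore
$$
i'-i\in L_{k,j}=[\,g_jn_k/2,\ rg_jn_k\,].
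$$
Order the intervals $L_{k,j}$ lexicographically. The left end of each is at least four times
the right end of the preceding one. So an interval $[d,2d]$ meets at most one $L_{k,j}$, and
if $d$ is large then $k\ge2$. For such $d$, the pairs with $i'-i\in[d,2d]$ which are not
stray start in a set of positions of proportion at most $1/(k+2)\le1/4$.

Together with Lemma \ref{stray}, this shows that for large $d$ a matching which preserves
$P_0$ and has displacements in $[d,2d]$ has size at most $1/2$. By Claim \ref{unif}, the
system is not Kakutani equivalent to a rigid one.
\end{proof}

\end{document}
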